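\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{{\mathbb R}}
\DeclareMathOperator{\sech}{sech}
\newcommand{\prf}{\noindent{\bf Proof:\,\,}}
\newcommand{\myqed}{{\bf QED}\medskip}
\newcommand{\hp}{\frac{\pi}{2}}

\begin{document}
\title[Uniqueness and index of harmonic maps]{Uniqueness and Morse index for infinite families of harmonic maps between spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corlette and Wald showed that an eigenmap $S^m\to S^n$, $m\ge2$, with eigenvalue $\omega>(m-1)^2/4$ gives rise to infinitely many harmonic maps $S^{m+1}\to S^{n+1}$. We classify all harmonic maps of their form, for every eigenvalue. For each $k$ less than the index of the singular map there is exactly one solution with $k$ zeros, up to reflection, and there are no others. It is nondegenerate of index exactly $k$, and its energy increases strictly with $k$. The same holds for iterated suspensions, with values in the corresponding convex set. We obtain the precise asymptotics of the energies, and then allow variations with no symmetry. For $k\ge2$, the $k$th Bizo\'n--Chmaj self-map of $S^{m+1}$ has full Morse index $k+m+1$, and all of its Jacobi fields come from isometries. For a general eigenmap we compute the full index up to a bounded error.
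\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

For $2\le m\le5$, the sphere $S^{m+1}$ has an infinite sequence of rotationally symmetric harmonic self-maps, found by Bizo\'n \cite{B} and by Bizo\'n and Chmaj \cite{BC}. The $k$th map is described by a function $h_k$ of one variable with $k$ zeros. A mixture of analysis and numerical work in these papers suggested a rigid picture: $h_k$ has index $k$ among symmetric maps, and its energy increases to that of a singular map $h_\infty$ onto the equator. For $m=2$, Bizo\'n showed that the index is at least $k$. He also arrived, by a scaling argument and a numerical fit, at an energy gap of the form $c\,e^{-k\pi/\sqrt7}$, with $c$ depending on the parity of $k$. He left open the uniqueness of the solutions, even for $k=1$, and their behavior under nonsymmetric variations.

Corlette and Wald \cite{CW} explained the existence of the sequence by Morse theory, and replaced the identity map of the equator by any eigenmap $F:S^m\to S^n$. Their main theorem says that if $m\ge2$ and the eigenvalue $\omega$ exceeds $(m-1)^2/4$, then for each $k$ the reduced energy has a critical point with
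\[
\text{index}\le k\le\text{index}+\text{nullity},
\]
and that these critical points converge to $h_\infty$. The theorem does not say how many critical points there are, whether they are degenerate, or what happens for smaller $\omega$.

Later work has mainly produced further families. Siffert \cite{Si} found infinite families among joins of identity maps. Fu, Hong and Wang \cite{FHW} and Zhang \cite{Z} have used min-max constructions below a singular map to obtain infinitely many harmonic self-maps of spheres in each nonzero degree. For the maps in \cite{FHW}, the equivariant index and the logarithm of the energy gap are determined up to bounded errors. We know of no earlier classification of the families in \cite{BC,CW}, nor of a computation of their index in the space of all maps.

Here we prove the following, for every eigenmap with $m\ge2$. Put $a=(m-1)/2$. Let $N=\infty$ if $\omega>a^2$, and $N=\lceil a-\sqrt{a^2-\omega}\,\rceil$ otherwise.
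\begin{enumerate}
\item Up to the obvious symmetries, the critical points other than $h_\infty$ form one sequence $h_k$, $0\le k<N$. The function $h_k$ has $k$ zeros, parity $(-1)^k$, index $k$ and nullity zero, and the energies increase strictly (Theorem \ref{main} and Corollary \ref{susp}). Thus the hypothesis of \cite{CW} is necessary for an infinite family.
\item If $\omega>a^2$, the gap between the energies of $h_\infty$ and $h_k$ is asymptotic to $A_\pm\exp(-\pi ak/\sqrt{\omega-a^2})$, where $A_\pm>0$ depends on $k$ only through its parity (Theorem \ref{asym}).
\item If $F$ is the identity and $k\ge2$, the index of the $k$th map in the space of \emph{all} maps is $k+m+1$, and the map is nondegenerate modulo isometries (Theorem \ref{full}). For any $F$ with $\omega>a^2$, this index is $\kappa k+O(1)$, with $\kappa$ given explicitly by the Jacobi spectrum of $F$ (Theorem \ref{slope}).
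\end{enumerate}
The classification extends to all iterated suspensions of $F$, and hence to domains of every higher dimension, within the convex set of functions used in \cite{CW}. It also covers those joins and Hopf constructions which satisfy the inequality (\ref{P}) below. For the remaining ones we determine which positive numbers of zeros occur, but we do not prove uniqueness.

The argument rests on two comparison functions for the linearized equation. The function $\sin2h$ shows that a solution is stable between consecutive zeros. A multiple of $h'$, which generalizes the conformal mode used in \cite{B}, shows that it is unstable between consecutive extrema. Together they fix the index. They also force every zero to move monotonically in a shooting family, and this gives uniqueness. Counting the zeros of the derivative of a shooting family is a familiar device, due in the case of ground states to Coffman \cite{Co}. For existence we use Nehari's method of optimizing the positions of the zeros \cite{N}, in the max-min form suited to sublinear problems (compare Hempel \cite{He}). For the full index, only the first spherical harmonics present a difficulty. There the rotations of domain and target supply enough Jacobi fields to locate all conjugate points.

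We set up the equation in \S1 and compute the index of $h_\infty$ in \S2. Solutions are constructed in \S3 and classified in \S4. Their asymptotics are found in \S5, and \S6 treats nonsymmetric variations.

\section{Preliminaries}

An eigenmap $F:S^m\to S^n$ is a harmonic map with $|dF|^2$ equal to a constant $\omega>0$. Its components are spherical harmonics of some degree $j\ge1$, so $\omega=j(j+m-1)\ge m$. We always take $m\ge2$. A function $h:\real\to\real$ determines a map $\tilde h$ of spheres by any of three constructions of Smith \cite{Sm}; see also \cite{ER}. Write $\tau=\frac12(1+\tanh x)$.

The \emph{suspension}, which is the case studied in \cite{CW}, is
\[
\tilde h(y\sech x,\tanh x)=(\cos h(x)\,F(y),\,\sin h(x)),\qquad y\in S^m.
\]
In this case set $q=m$ and $\mu=\omega$. The \emph{join} of $F$ with an eigenmap $G$ on $S^q$, $q\ge1$, whose eigenvalue we denote by $-\mu$, sends $(\sqrt\tau\,y,\sqrt{1-\tau}\,y')\in S^{m+q+1}$ to $(\cos h\,F(y),\sin h\,G(y'))$. When $G$ is the identity, $\mu=-q$ and this is the $(q+1)$-fold suspension. The \emph{Hopf construction} sends the same point to $(\cos h\,B(y,y'),\sin h)$, where $B:S^m\times S^q\to S^n$ is an eigenmap in each variable, with eigenvalues $\omega$ and $\mu$; here we assume $q\ge2$. Thus either $\mu>0$ and $q\ge2$, or $\mu<0$ and $q\ge1$.

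Define
\begin{gather*}
\rho=(2\tau)^{\frac{m-1}2}(2-2\tau)^{\frac{q-1}2},\qquad
\beta=\rho'/\rho=(m-1)(1-\tau)-(q-1)\tau,\\
V=\omega(1-\tau)+\mu\tau,\qquad f(h)=\sin h\cos h .
\end{gather*}
For suspensions, $\rho=\sech^{m-1}x$ and $V=\omega$. In every case, the energy of $\tilde h$ minus that of the singular map given by $h_\infty\equiv0$ is a fixed positive multiple of
\[
E(h)=\frac12\int_{-\infty}^\infty(h'^2-V\sin^2h)\,\rho\,dx .
\]
The harmonic map equation is
\begin{equation}\label{ode}
h''+\beta h'+Vf(h)=0,
\end{equation}
all of whose solutions extend to $\real$. The Hessian at $h$ and the linearized operator are
\[
Q_h(v)=\int(v'^2-V\cos2h\;v^2)\rho\,dx,\qquad Lv=v''+\beta v'+V\cos2h\;v .
\]
As in \cite{CW}, $H$ is the Hilbert space with squared norm $\int(h'^2+h^2)\rho\,dx$, and $C=\{h\in H:|h|\le\hp\}$. The index and nullity of $h$ are those of $Q_h$ on $H$. For an open interval $J$, let $H_J$ consist of the elements of $H$ vanishing outside $J$. The space $C_c^\infty(J)$ is dense in $H_J$.

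\begin{defn}
A profile is a solution $h\not\equiv0$ of (\ref{ode}) with $|h|<\hp$ on $\real$.
\end{defn}

A nonconstant solution meets the levels $0,\pm\hp$ only transversally, so every nonconstant critical point in $C$ is a profile.

We will use the following standard fact. Suppose that a nonconstant solution tends, as $x\to\infty$ or $x\to-\infty$, to a saddle point in the phase plane of the limiting autonomous equation. Then $h$ minus its limit is asymptotic, together with its derivative, to a nonzero multiple of the decaying exponential solution of the linearization. Indeed, the stable manifold theorem for the system in $(h,h',\tau)$ gives exponential decay. The difference then solves a linear equation with exponentially convergent coefficients, to which Levinson's theorem applies \cite[Chapters 3 and 13]{CL}.

On the set where $V>0$, put
\[
b=V^{-1/2}\Big(\beta+\frac{V'}{2V}\Big),\qquad W=\frac{h'^2}V+\sin^2h .
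\]
Along a solution,
\begin{equation}\label{W}
W'=-2bV^{-1/2}h'^2,\qquad
\big(\rho^2V(W-1)\big)'=-2b\rho^2V^{3/2}\cos^2h .
\end{equation}

\begin{prop}\label{ends}
Let $h$ be a nonconstant solution of (\ref{ode}).
\begin{enumerate}
\item If $V\le0$, $|h|<\hp$ and $hh'\ge0$ at some point, then to the right of that point $|h|$ increases until it reaches $\hp$.
\item Suppose $|h|<\hp$ near one end of $\real$. At that end $|h|\to\hp$, except that $h\to0$ if the end is $+\infty$ and $\mu<0$. The convergence is exponential, and $h'/f(h)$ has a finite limit.
\item If $\mu>0$ and $h\in H$, then $W\le1$, and $h$ differs by a multiple of $\pi$ from a profile with at least one zero.
\end{enumerate}
\end{prop}
\prf In (1) we have $V<0$ to the right of the point. Since $(\rho h')'=-\rho Vf(h)$, the function $\rho|h'|$ increases while $|h|<\hp$. As $\rho$ is bounded, (1) follows.

At $-\infty$, $b$ has a positive limit. If $W>1$ at a point to the left of which $b>0$, then (\ref{W}) bounds $\rho^2h'^2$ below by a positive constant on a half-line. Then $h$ is unbounded and not in $H$. So in (2), $W$ increases to a limit in $(0,1]$ as $x\to-\infty$, and $h'$ is square integrable there. All derivatives of $h$ are bounded, so $h'$ and $h''$ tend to zero. Hence $f(h)\to0$ while $\sin^2h$ has a positive limit, and $|h|\to\hp$. The end $+\infty$ is handled in the same way if $\mu>0$.

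If $\mu<0$, then $hh'<0$ near $+\infty$ by (1), and $\rho|h'|(x)\ge\int_x^{x+1}\rho|Vf(h)|$. A nonzero limit of $h$ would keep $|h'|$ away from zero. So $h\to0$, and then $h'\to0$ by the equation. In all cases the limit is a saddle point, which completes (2).

If $\mu>0$, then $bV^{3/2}$ is a polynomial of degree at most two in $\tau$, positive at $0$ and negative at $1$. So $b$ changes sign once, and the argument above, applied toward the appropriate end, gives $W\le1$ everywhere. Therefore $\cos h$ never vanishes. Finally, a profile without zeros would make $\rho h'$ strictly monotone, although it tends to zero at both ends. \myqed

In particular, a profile lies in $C$ and has finitely many zeros. The map $\tilde h$ is continuous, has finite energy, and is harmonic off a set of codimension at least two. It is therefore weakly harmonic, and smooth by the regularity of continuous weakly harmonic maps.

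Equation (\ref{ode}) implies
\begin{equation}\label{tan}
(\rho h'\tan h)'=\rho\,(h'^2\sec^2h-V\sin^2h).
\end{equation}
Suppose $0<|h|<\hp$ on an interval $J$, and $h$ vanishes at the finite endpoints of $J$. By Proposition \ref{ends}, $\rho h'\tan h$ tends to zero at both ends of $J$, so
\begin{equation}\label{nodal}
\int_J\rho V\sin^2h=\int_J\rho h'^2\sec^2h,\qquad
E(h1_J)=-\frac12\int_J\rho h'^2\tan^2h<0 .
\end{equation}

Next we parametrize the solutions which are regular at $-\infty$.

\begin{lemma}\label{shoot}
There is a smooth function $U(t,\epsilon)$ on $\real\times[0,\infty)$ such that the solutions of (\ref{ode}) which tend to $\hp$ from below at $-\infty$ are exactly
\[
g_\alpha(x)=\hp-e^{j(x+\alpha)}U(x+\alpha,e^{-2\alpha}),\qquad\alpha\in\real .
\]
As $t\to-\infty$, $U-1$ and its derivatives tend to zero, locally uniformly in $\epsilon$. The function $g_*(t)=\hp-e^{jt}U(t,0)$ solves $g''+(m-1)g'+\omega f(g)=0$.
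\end{lemma}
\prf With $t=x+\alpha$ and $\epsilon=e^{-2\alpha}$ we have $\tau=\epsilon e^{2t}/(1+\epsilon e^{2t})$. Equation (\ref{ode}) becomes $U''+cU'=R(t,\epsilon,U,U')$, where $c=2j+m-1$. For bounded $\epsilon,U,U'$, the function $R$ and its derivatives are $O(e^{2t})$. The equation
\[
U(t)=1+c^{-1}\int_{-\infty}^t(1-e^{-c(t-s)})R\,ds
\]
is thus uniquely solvable near $-\infty$ by contraction, smoothly in $\epsilon$. By Proposition \ref{ends} and the asymptotics at a saddle, every solution of the stated kind satisfies this integral equation for exactly one $\alpha$. \myqed

The last preliminary is a uniqueness statement of the type of Brezis and Oswald \cite{BO}, in a form which does not depend on the sign of $V$.

\begin{lemma}\label{cross}
Two solutions of (\ref{ode}) which take values in $(0,\hp)$ on an open interval $J$, and agree at each finite endpoint of $J$, are equal.
\end{lemma}
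\prf Let $\sigma_i$ and $r_i$, $i=1,2$, be the functions $\sin^2h$ and $h'/f(h)$ for the two solutions. Then $\sigma_i'=2\sigma_i(1-\sigma_i)r_i$ and $(\rho r_i)'=-\rho V-\rho(1-2\sigma_i)r_i^2$. It follows that $\Pi=\rho(\sigma_1-\sigma_2)(r_1-r_2)$ satisfies
\[
\Pi'/\rho=\big[\sigma_1(1-\sigma_1)+\sigma_2(1-\sigma_2)\big](r_1-r_2)^2+(\sigma_1-\sigma_2)^2(r_1^2+r_2^2).
\]
Moreover $\Pi\to0$ at both ends of $J$. At an infinite end this follows from Proposition \ref{ends}. At a finite end it is clear unless the common value is $0$ or $\hp$. In that case $\sigma_1-\sigma_2=O(d^2)$ and $r_i=O(1/d)$, where $d$ is the distance to the endpoint. Hence $\Pi'\equiv0$. The solutions are not constant, so $\sigma_1=\sigma_2$ on an open set. \myqed

\section{The index of the singular map}

From now on $N\le\infty$ denotes the index of $h_\infty$. When the square roots are real, put
\[
\gamma_-=\frac{m-1}2-\sqrt{\frac{(m-1)^2}4-\omega},\qquad
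\gamma_+=\frac{q-1}2-\sqrt{\frac{(q-1)^2}4-\mu}.
\]

\begin{thm}\label{N}
If $4\omega>(m-1)^2$ or $4\mu>(q-1)^2$, then $N=\infty$. Otherwise $N$ is the number of integers $i\ge0$ with $2i<\gamma_-+\gamma_+$.
\end{thm}
\prf The first case is as in \cite[Theorem 2.1]{CW}. The substitution $v=\rho^{-1/2}w$ turns $Q_{h_\infty}$ into a Schr\"odinger form whose potential has a negative limit at one end. Such a form is negative on infinitely many functions with disjoint supports.

In the second case let $\Gamma=\gamma_-+\gamma_+$ and $\varphi=\tau^{-\gamma_-/2}(1-\tau)^{-\gamma_+/2}$. Using $\tau'=2\tau(1-\tau)$, we find
\[
\varphi''+\beta\varphi'+V\varphi=\Gamma(m+q-\Gamma)\,\tau(1-\tau)\,\varphi .
\]
So for compactly supported $w$, $Q_{h_\infty}(\varphi w)$ is a fixed positive multiple of
\[
\int_0^1\big[4\tau(1-\tau)w_\tau^2-\Gamma(m+q-\Gamma)w^2\big]\tau^{p_-}(1-\tau)^{p_+}d\tau,
\]
where $p_\pm\ge0$ are the two square roots. The Jacobi polynomials diagonalize this form. Since $p_\pm\ge0$, logarithmic cutoffs approximate them in the form norm by compactly supported functions. The eigenvalue in degree $i$ is
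\[
4i(i+p_-+p_++1)-\Gamma(m+q-\Gamma)=(2i-\Gamma)(2i+m+q-\Gamma),
\]
and the last factor is positive. \myqed

\begin{prop}\label{bound}
A profile with $k$ zeros can exist only if $k<N$.
\end{prop}
\prf On each of the $k+1$ nodal intervals $J$, (\ref{nodal}) gives
\[
Q_{h_\infty}(1_J\sin h)=\int_J\rho h'^2(\cos^2h-\sec^2h)<0.
\]
The intervals are disjoint, so $N\ge k+1$. \myqed

\section{Solutions with a prescribed number of zeros}

For $J=(s,t)$ with $-\infty\le s\le t\le\infty$, let $e(s,t)=e(J)\le0$ be the infimum of $E$ on $H_J$. It is also the infimum over $C_c^\infty(J)$, so $e$ is upper semicontinuous in $(s,t)$.

\begin{lemma}\label{piece}
The infimum is attained by a function $h_J$ with $0\le h_J\le\hp$. If $J\ne\real$, then $h_J$ is unique, and it is either zero or a solution on $J$ with values in $(0,\hp)$. Furthermore,
\begin{enumerate}
\item if $e(s,t)<0$ and $s<z<t$, then $e(s,z)+e(z,t)>e(s,t)$;
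\item at finite endpoints of a nonempty $J$, we have $\partial_se=\frac12\rho h_J'^2(s)$ and $\partial_te=-\frac12\rho h_J'^2(t)$.
\end{enumerate}
\end{lemma}
\prf Replacing $h$ by $\arcsin|\sin h|$ does not change $E$, so we may assume $0\le h\le\hp$. Let $V_\pm$ be the positive and negative parts of $V$. The function $\rho V_+$ is integrable, and if $\rho$ is not integrable then $V\to\mu<0$ at $+\infty$. Hence $E$ is coercive and weakly lower semicontinuous on $C$, and a minimizer exists. It minimizes over all of $H_J$, so it solves (\ref{ode}) on $J$. It is constant if it takes the value $0$ or $\hp$ there. Uniqueness now follows from (\ref{nodal}) and Lemma \ref{cross}.

The weak inequality in (1) is clear. Equality would make $h_{(s,z)}+h_{(z,t)}$ a nonzero, nonnegative minimizer with an interior zero, which is impossible.

For (2), choose $\chi\in C_c^\infty(\real)$ equal to $1$ near $t$ and to $0$ near $s$. Let $\phi_\epsilon=x+\epsilon\chi$ and $J_\epsilon=\phi_\epsilon(J)$. Uniformly on bounded subsets of $H_J$,
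\begin{gather*}
E(h\circ\phi_\epsilon^{-1})=E(h)+\epsilon\dot E(h)+O(\epsilon^2),\\
\dot E(h)=\frac12\int\big[(\rho'\chi-\rho\chi')h'^2-(\rho V\chi)'\sin^2h\big]dx .
\end{gather*}
With $h^\epsilon=h_{J_\epsilon}\circ\phi_\epsilon$, this gives
\[
\epsilon\dot E(h^\epsilon)+O(\epsilon^2)\le e(J_\epsilon)-e(J)\le\epsilon\dot E(h_J)+O(\epsilon^2).
\]
As $\epsilon\to0$, the $h^\epsilon$ form a minimizing family for $J$, so they converge weakly to $h_J$. The energies converge, so the derivatives converge strongly in $L^2(\rho\,dx)$. Thus $\partial_te=\dot E(h_J)$. For a solution, the integrand in $\dot E$ is the derivative of $-\rho\chi(h'^2+V\sin^2h)$, and the formula follows. The endpoint $s$ is treated in the same way. \myqed

By upper semicontinuity, the maximum
\[
c_k=\max\Big\{\sum_{i=0}^ke(z_i,z_{i+1}):\ -\infty=z_0\le z_1\le\dots\le z_{k+1}=\infty\Big\}
\]
is attained. Note that $c_0=\min E$.

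\begin{thm}\label{exist}
If $1\le k<N$, then $c_{k-1}<c_k<0$, and there is a profile $h_k$ with exactly $k$ zeros and $E(h_k)=c_k$. If $N=\infty$, then $c_k\to0$, and $h_k\to h_\infty$ both in $H$ and locally uniformly.
\end{thm}
\prf The form $Q_{h_\infty}$ is negative definite on a $(k+1)$-dimensional space of compactly supported functions. Some nonzero element of this space vanishes at all the finite $z_i$ of a maximizing configuration. Its small multiples have negative energy, so $c_k<0$. Likewise $c_{k-1}<0$. Take a maximizing configuration for $c_{k-1}$ and insert a point into an interval with $e<0$. Lemma \ref{piece}(1) then shows that $c_k>c_{k-1}$.

Consequently the points $z_1,\dots,z_k$ of a maximizing configuration are finite and distinct. By Lemma \ref{piece}(2), the minimizers on the two sides of each $z_i$ have slopes of equal absolute value there. One of the minimizers is nonzero, so all of them are. Taken with alternating signs, they form the profile $h_k$.

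Now let $N=\infty$. If the $z_i$ subdivide $[-R,R]$ finely enough, Poincar\'e's inequality gives $e=0$ on the bounded intervals. So $c_k\ge-\frac12\int_{|x|>R}\rho V_+$ for large $k$, and $c_k\to0$. By (\ref{nodal}), $h_k'\tan h_k\to0$ in $L^2(\rho\,dx)$. By (\ref{ode}), every subsequence of $(h_k)$ has a further subsequence converging in $C^1_{\rm loc}$. The limit $h$ has $h'\sin h=0$, so it is constant. Passing to the limit in (\ref{tan}) as distributions gives $V\sin^2h=0$, so $h=0$. Finally, dominated convergence gives
\[
\int\rho\,(h_k'^2+V_-\sin^2h_k)=2c_k+\int\rho V_+\sin^2h_k\to0 .
\]
We also have $\int\rho h_k^2\to0$. This follows from dominated convergence at an end where $\rho$ is integrable, and from the $V_-$ term otherwise. \myqed

\section{Uniqueness and nondegeneracy}

Direct differentiation shows that $b'=-\tau(1-\tau)V^{-5/2}P$, where
\[
P=(m+q-1)V^2+(q\omega+m\mu)V-3\omega\mu .
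\]
In this section we assume that
\begin{equation}\label{P}
P>0\quad\text{wherever }V>0 .
\end{equation}
This holds for every suspension, where $P=4(m-1)\omega^2$. It holds for joins with $q\omega\ge m|\mu|$, and these include all iterated suspensions because $\omega\ge m$. It also holds for joins with $m\le3$, since $V<\omega$, and for Hopf constructions with $m,q\ge3$, since $V\ge\min(\omega,\mu)$.

\begin{lemma}\label{sturm}
Let $h$ be a nonconstant solution with $|h|<\hp$ on an open interval $J$.
\begin{enumerate}
\item If $h$ has no zero in $J$, then $Q_h(v)>0$ for all nonzero $v\in H_J$.
\item If $\inf_JV>0$ and $h'$ vanishes at the finite endpoints of $J$, then $Q_h$ takes a negative value on $H_J$, and every solution of $Lv=0$ has a zero in $J$.
\end{enumerate}
\end{lemma}
\prf If $g$ has no zero in $J$ and $v\in C_c^\infty(J)$, integration by parts gives
\begin{equation}\label{jac}
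Q_h(v)=\int\rho\,\Big[g^2\big((v/g)'\big)^2-\frac{Lg}g\,v^2\Big].
\end{equation}
For $g=f(h)$ we have $Lg=-4h'^2g$. By density, $Q_h(v)\ge4\int\rho h'^2v^2$ on $H_J$. The zeros of $h'$ are isolated, so (1) follows.

In the variable $s$ defined by $ds=\sqrt V\,dx$, equation (\ref{ode}) reads $h_{ss}+bh_s+f(h)=0$. Differentiating, we find that $\xi=h_s=h'/\sqrt V$ satisfies $L\xi=-\sqrt V\,b'\xi$. At an infinite end of $J$, $\xi$ and $\xi'$ decay exponentially. Hence $\xi1_J\in H_J$ and
\[
Q_h(\xi1_J)=\int_J\rho\sqrt V\,b'\xi^2<0 .
\]
By (\ref{jac}), a solution of $Lv=0$ without zeros in $J$ would make $Q_h$ nonnegative on $H_J$. \myqed

Let $D_k$ be the set of $\alpha$ for which $g_\alpha$ has at least $k$ zeros before it first reaches $\pm\hp$, if it ever does. Denote these zeros by $z_1(\alpha)<z_2(\alpha)<\cdots$. By Lemma \ref{shoot} and transversality, $D_k$ is open and $z_1,\dots,z_k$ are smooth on it.

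For $\alpha\in D_k$, put $t_0=-\infty$, and for $1\le i<k$ choose a zero $t_i\in(z_i,z_{i+1})$ of $g_\alpha'$. If $g_\alpha$ is a profile with exactly $k$ zeros, we also define $t_k$. For $\mu>0$ it is $\infty$. For $\mu<0$ it is a zero of $g_\alpha'$ beyond $z_k$, which exists because $g_\alpha\to0$. By Proposition \ref{ends}(1), $V>0$ at each finite $t_i$. Since $V$ is monotone, Lemma \ref{sturm}(2) applies to each interval $(t_{i-1},t_i)$.

\begin{lemma}\label{mono}
Let $k\ge1$, $\alpha\in D_k$ and $v=\partial g_\alpha/\partial\alpha$. Then $(-1)^kv(z_k)>0$, $dz_k/d\alpha<0$, and $[\alpha,\infty)\subset D_k$. If $g_\alpha$ is a profile with exactly $k$ zeros, then $v$ changes sign in $(z_k,\infty)$.
\end{lemma}
\prf We have $Lv=0$. By Lemma \ref{shoot}, $v$ is negative near $-\infty$, and $v,v'$ decay exponentially there. So $Q_{g_\alpha}(v1_J)=0$ whenever $J$ runs between two zeros of $v$, or from $-\infty$ to a zero. By Lemma \ref{sturm}(1), $v$ therefore has no zero in $(-\infty,z_1]$, and at most one in each $[z_i,z_{i+1}]$.

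Suppose that $v$ has no zero in $(t_{i-1},z_i]$, as is the case for $i=1$. If $t_i$ is defined, Lemma \ref{sturm}(2) gives a zero in $(z_i,t_i)$. For $i<k$ this is the only zero in $[z_i,z_{i+1}]$, so there is none in $(t_i,z_{i+1}]$. The zeros of $v$ are simple, and induction gives both $(-1)^kv(z_k)>0$ and the last assertion. Since $g_\alpha'(z_k)$ also has the sign $(-1)^k$, we get $dz_k/d\alpha=-v(z_k)/g_\alpha'(z_k)<0$.

Now suppose $[\alpha,\alpha^*)\subset D_k$ with $\alpha^*$ finite. On this interval the zeros $z_1,\dots,z_k$ decrease, and they are bounded below by Lemma \ref{shoot}. They converge to zeros of $g_{\alpha^*}$, which are distinct because $g_{\alpha^*}$ has no double zero. Up to the last of them $|g_{\alpha^*}|\le\hp$, and the inequality is strict by transversality. So $\alpha^*\in D_k$. As $D_k$ is open, it contains $[\alpha,\infty)$. \myqed

The classification follows.

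\begin{thm}\label{main}
Consider a suspension or iterated suspension of any eigenmap with $m\ge2$, or more generally any join or Hopf construction of \S1 satisfying (\ref{P}). Let $N$ be given by Theorem \ref{N}. For $1\le k<N$ there is exactly one profile $h_k$ with $k$ zeros and $h_k(-\infty)=\hp$, and no profile has $N$ or more zeros. Moreover,
\begin{enumerate}
\item $h_k$ has index $k$ and nullity zero;
\item $E(h_k)=c_k$ is negative and strictly increasing in $k$;
\item if $N=\infty$, then $h_k\to h_\infty$ strongly in $H$.
\end{enumerate}
There is at most one positive profile, and there is none if $\mu>0$.
\end{thm}
\prf By Propositions \ref{ends} and \ref{bound}, Lemma \ref{cross} and Theorem \ref{exist}, only the uniqueness of $h_k$ and (1) remain. Let $h=g_{\alpha_0}$ be a profile with exactly $k\ge1$ zeros. We will show that
\begin{equation}\label{inf}
D_{k+1}=(\alpha_0,\infty),
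\end{equation}
which determines $\alpha_0$.

Write $\hat g_\alpha=(-1)^kg_\alpha$ and $\hat h=(-1)^kh$, so that $\hat h>0$ beyond $z_k$. By Lemma \ref{mono}, there are points $z_k<x_1<x_2$ at which $\partial_\alpha\hat g_\alpha|_{\alpha_0}$ is positive and negative, respectively. Take $\alpha$ slightly larger than $\alpha_0$. Then $|g_\alpha|<\hp$ on $(-\infty,x_2]$, $g_\alpha$ has $k$ zeros before $x_1$, and
\[
\hat g_\alpha>0\ \text{ on }[x_1,x_2],\qquad
\hat g_\alpha(x_1)>\hat h(x_1),\qquad \hat g_\alpha(x_2)<\hat h(x_2).
\]
Let $J$ be the component of $\{0<\hat g_\alpha<\hat h\}$ containing $x_2$. The two solutions agree at its left endpoint. By Lemma \ref{cross}, its right endpoint is finite and they do not agree there, so $g_\alpha$ vanishes there. Thus $\alpha\in D_{k+1}$. Since $\alpha_0\notin D_{k+1}$, Lemma \ref{mono} gives (\ref{inf}).

The $k$ intervals $(t_{i-1},t_i)$ are disjoint, so the index of $h$ is at least $k$ by Lemma \ref{sturm}(2). By Lemma \ref{sturm}(1), $Q_h$ is positive definite on the functions vanishing at $z_1,\dots,z_k$. These form a subspace of codimension $k$, so the sum of the index and the nullity is at most $k$. \myqed

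In the setting of \cite{CW}, Proposition \ref{ends}(3) removes the restriction to $C$ as well.

\begin{cor}\label{susp}
For the suspension of any eigenmap with $m\ge2$, every critical point of $E$ in $H$ is, up to sign and addition of a multiple of $\pi$, one of
\[
h_\infty,\qquad h_0\equiv\hp,\qquad h_k\quad(1\le k<N).
\]
Here $N=\infty$ if $\omega>(m-1)^2/4$, and $N=\lceil\gamma_-\rceil$ otherwise. Each $h_k$ satisfies $h_k(-x)=(-1)^kh_k(x)$.
\end{cor}
\prf Only the parity is left to check. The function $(-1)^kh_k(-x)$ is a profile with $k$ zeros which tends to $\hp$ at $-\infty$, so it equals $h_k$. \myqed

Some examples follow. For the identity of $S^m$ with $m\ge6$ we have $N=2$, so the only nonconstant smooth solutions are the identity of $S^{m+1}$ and its reflection. The Hopf map $S^{15}\to S^8$ ($\omega=32$) and the gradient of the cubic eiconal on $S^{25}$ ($\omega=81$) both fail the hypothesis of \cite{CW}. They have $N=3$ and $N=5$, and so give exactly two and four pairs of nonconstant solutions. For the Hopf maps $S^3\to S^2$ and $S^7\to S^4$, $N$ is infinite however many times we suspend. The resulting maps (with $k$ odd, in the case of a single suspension) are infinitely many harmonic representatives of a generator of $\pi_{n+1}(S^n)$ for each $n\ge3$, and of $\pi_{n+3}(S^n)$ for each $n\ge5$.

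\section{The approach to the singular map}

For the rest of the paper we consider suspensions with $\omega>a^2$, where $a=(m-1)/2$. Set $\nu=\sqrt{\omega-a^2}$ and write $h_k=g_{\alpha_k}$. The next theorem makes the scaling argument of \cite{B} rigorous, for any eigenmap. The letter $K$ denotes constants independent of $k$, and $\pm$ is the sign of $(-1)^k$.

\begin{thm}\label{asym}
There are constants $\delta_\pm\in\real$ and $A_\pm>0$ such that, as $k\to\infty$,
\[
\nu\alpha_k=\frac{k\pi}2+\delta_\pm+o(1),\qquad
E(h_\infty)-E(h_k)=(A_\pm+o(1))\,e^{-\pi ak/\nu}.
\]
In addition,
\begin{equation}\label{neck}
|h_k(x)|+|h_k'(x)|\le Ke^{-a(\alpha_k-|x|)} .
\end{equation}
\end{thm}
\prf The $\alpha_k$ increase by (\ref{inf}). They tend to infinity, since $h_k\to0$ locally and no $g_\alpha$ vanishes identically. By parity it is enough to work on $x\le0$, where $W$ decreases. Put $t=x+\alpha_k$. By Lemma \ref{shoot}, $h_k$ converges to $g_*(t)$ in $C^1$ on each half-line $t\le T$. Along $g_*$, the function $W$ decreases strictly from $1$, so $(g_*,g_*')\to(0,0)$ as $t\to\infty$ by LaSalle's principle. Hence $|h_k|$ is as small as we wish on $T_0\le t\le\alpha_k$, once $T_0$ and then $k$ are large.

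The function $y=e^{a\alpha_k}\sqrt\rho\,h_k$ satisfies $y''+(\nu^2+p-d)y=0$, where
\[
p=a(a+1)\sech^2x,\qquad 0\le d=\omega\big(1-f(h_k)/h_k\big)\le\omega h_k^2 .
\]
Write $\nu y=R\sin\vartheta$ and $y'=R\cos\vartheta$, with $R>0$ and with $0<\vartheta<\pi$ before the first zero. Then
\begin{equation}\label{pruf}
\vartheta'=\nu+\frac{p-d}\nu\sin^2\vartheta,\qquad
\frac{R'}R=-\frac{p-d}\nu\sin\vartheta\cos\vartheta .
\end{equation}
Choose $T_0$ so that $d\le a\nu$ on $T_0\le t\le\alpha_k$. At $t=T_0$, $R$ is bounded independently of $k$, so $R\le Ke^{at/2}$ on this interval. As $\sqrt\rho\ge e^{ax}$, we obtain $|h_k|\le Ke^{-at/2}$. The integral of $d$ over the interval is then bounded, and so $R$ is bounded. This proves (\ref{neck}), which is trivial for $t\le T_0$.

Parity and the number of zeros give $\vartheta=(k+1)\pi/2$ at $x=0$. We compute $\vartheta$ in three regions, letting $k\to\infty$ first and then $T\to\infty$.

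At $t=T$, $\vartheta$ converges to the corresponding angle of $e^{at}g_*(t)$. That angle satisfies (\ref{pruf}) with $p=0$ and with $d$ integrable at $+\infty$. It therefore equals $\nu T+\delta_*+o(1)$ for a constant $\delta_*$.

On $-T\le x\le0$, $d\to0$. So $\vartheta$ approaches the solution of (\ref{pruf}) with $d=0$ and the same value at $x=0$. That equation is $\pi$-periodic in $\vartheta$, and $p$ is integrable. Hence $\vartheta=k\pi/2-\nu T+\delta'_\pm+o(1)$ at $x=-T$, for constants $\delta'_\pm$.

Between $t=T$ and $x=-T$, the integral of $p+d$ is $o(1)$ by (\ref{neck}). So $\vartheta$ increases there by $\nu(\alpha_k-2T)+o(1)$. Comparing the three results gives the formula for $\alpha_k$, with $\delta_\pm=\delta'_\pm-\delta_*$.

Finally, (\ref{nodal}) and parity give $-E(h_k)=\int_{-\infty}^0\rho h_k'^2\tan^2h_k\,dx$. We have $e^{2a\alpha_k}\rho\le4^ae^{2at}$. The factor $h_k'^2\tan^2h_k$ is at most $\omega$, because $W\le1$, and at most $Ke^{-4at}$ for $t\ge T_0$. By dominated convergence,
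\[
-e^{2a\alpha_k}E(h_k)\to4^a\int_{-\infty}^\infty e^{2at}g_*'^2\tan^2g_*\,dt\in(0,\infty).
\]
Substituting the formula for $\alpha_k$ completes the proof. \myqed

For $m=\omega=2$ the rate is $e^{-k\pi/\sqrt7}$, in agreement with the empirical formula of \cite{B}.

\section{The index in the space of all maps}

We now allow arbitrary variations of $u=\tilde h_k:S^{m+1}\to S^{n+1}$, and call the resulting index and nullity \emph{full}. Write $h=h_k$. In terms of the product metric on $\real\times S^m$, the second variation on a field $X\perp u$ is
\[
I(X)=\int\rho\,(|dX|^2-|du|^2|X|^2),\qquad |du|^2=h'^2+\omega\cos^2h .
\]
The poles have zero capacity, so fields supported away from them are dense. Decompose
\[
X=v\,(-\sin h\,F,\ \cos h)+(Z,0),\qquad Z\perp F .
\]
Let $\nabla$ and $\Delta$ act along $S^m$. Let $\mathcal J_F$ be the Jacobi operator of $F$; its quadratic form is $\int_{S^m}(|\nabla Z|^2-\omega|Z|^2)$, where $Z$ is regarded as $\real^{n+1}$-valued. Expanding $I$, and integrating the cross term by parts on $S^m$, gives
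\begin{equation}\label{I}
\begin{split}
I(X)=\int\rho\,\big[&v_x^2+|\nabla v|^2-\omega\cos2h\;v^2+4\sin h\,\langle dF(\nabla v),Z\rangle\\
&+\langle\mathcal J_FZ,Z\rangle+|Z_x|^2+(\omega\sin^2h-h'^2)|Z|^2\big].
\end{split}
\end{equation}
The function $c=\cos h$ satisfies $(\rho c')'=\rho(\omega\sin^2h-h'^2)c$, and $c'/c$ is bounded. The last two terms of (\ref{I}) therefore contribute
\begin{equation}\label{cos}
\int\rho\cos^2h\,\big|(Z/\cos h)_x\big|^2\ge0 .
\end{equation}

We begin with the maps of Bizo\'n and Chmaj, for which $F$ is the identity, $\omega=m$ and $2\le m\le5$. The following inequality will rule out conjugate points off the equator.

\begin{lemma}\label{eta}
If $F$ is the identity and $k\ge2$, then the odd function $\eta=\tanh x-h'\tan h$ is positive for $x>0$.
\end{lemma}
\prf Suppose $\eta(x_0)\le0$ with $x_0>0$. Then $hh'>0$ at $x_0$, and after changing the sign of $h$ we may assume that both factors are positive. Moving left from $x_0$, $\rho h'$ grows as long as $h>0$. Since $h(0)h'(0)=0$, $h$ has a zero in $[0,x_0)$.

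The function $\theta=\arcsin\tanh x$ is a profile with one zero, so it differs from $h$. If $h(x_0)\ge\theta(x_0)$, then $h>\theta$ at points arbitrarily near $x_0$, because distinct solutions meet transversally. The component of $\{h>\theta\}$ containing such a point lies in $(0,\infty)$, and this contradicts Lemma \ref{cross}. So $\sigma=\sin^2h$ satisfies $0<\sigma<\tanh^2x$ at every $x>0$ where $\eta\le0$.

By (\ref{tan}),
\[
\eta'=(\sigma-\tanh^2x)\Big(m+\frac1\sigma\Big)+\Big(m-1+\frac2\sigma\Big)\eta\tanh x-\frac{\eta^2}\sigma .
\]
Thus $\eta'<-\eta^2$ at every such point. It follows that $\eta$ tends to $-\infty$ at a finite value of $x$, which is absurd. \myqed

\begin{thm}\label{full}
Let $F$ be the identity of $S^m$, $2\le m\le5$, and let $k\ge2$. The harmonic map $\tilde h_k:S^{m+1}\to S^{m+1}$ has full index $k+m+1$ and full nullity $(m+1)(m+4)/2$. Every Jacobi field is induced by rotations of the domain and the target.
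\end{thm}
\noindent For $k=1$ the map is an isometry, and the same formula for the index is classical \cite{Sm2}.\medskip

\prf Here $Z$ is a vector field on $S^m$ depending on $x$. The Hodge decomposition and the expansion in spherical harmonics split (\ref{I}) into independent parts.

If $v=v(x)$ and $Z=0$, we recover $Q_h$, which has index $k$ and nullity zero.

If $v=0$ and $Z$ is divergence free, then $\int\langle\mathcal J_FZ,Z\rangle=\frac12\int|\mathcal L_Zg|^2$ on $S^m$, where $g$ is the round metric. By (\ref{cos}) this part is nonnegative. Its kernel consists of $\cos h$ times the Killing fields of $S^m$, and has dimension $m(m+1)/2$.

Each remaining part has $v=\phi(x)Y$ and $Z=\psi(x)\nabla Y/\sqrt\lambda$. Here $Y$ belongs to an orthonormal basis of the spherical harmonics of degree $\ell\ge1$, and $\lambda=\ell(\ell+m-1)$. By Bochner's formula, $\mathcal J_F\nabla Y=(\lambda-2m+2)\nabla Y$. With $\sigma=\sin^2h$, the form is
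\[
\begin{split}
I_\ell=\int\rho\,\big[&\phi'^2+\psi'^2+(m\sigma-h'^2)\psi^2\\
&+(\lambda-m+2m\sigma)\phi^2+4\sqrt\lambda\,\sin h\;\phi\psi+(\lambda-2m+2)\psi^2\big]dx .
\end{split}
\]
If $\ell\ge2$, then $\lambda\ge2m+2$. The quadratic form on the second line then has determinant at least
\[
4(\lambda-m+2m\sigma)-4\lambda\sigma=4\big[(\lambda-m)(1-\sigma)+m\sigma\big]>0 .
\]
Together with (\ref{cos}), this shows that $I_\ell$ is positive definite.

There remain $m+1$ copies of $I_1$, for which $\lambda=m$. The rotations of the target and of the domain which move the poles give two solutions $(\phi,\psi)$ of the Jacobi system,
\[
\Xi_1=(1,\,-\sqrt m\,\sin h),\qquad
\Xi_2=(h'\cosh x,\,-\sqrt m\,\cos h\sinh x).
\]
The matrix $M$ with these columns has determinant $-\sqrt m\,\eta\cos h\cosh x$. By Lemma \ref{eta}, it is invertible for $x\ne0$.

The Wronskian $\rho(\Xi'\cdot\hat\Xi-\Xi\cdot\hat\Xi')$ of two solutions is constant, and it defines a symplectic form on the four-dimensional solution space. Letting $x\to\infty$ shows that it vanishes on pairs of smooth Jacobi fields. The kernel of $I_1$ thus has dimension at most two, and so it is spanned by $\Xi_1,\Xi_2$. The vanishing of the Wronskian also makes $M'M^{-1}$ symmetric. Integration by parts then gives
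\[
I_1(\Xi)=\int\rho\,|\Xi'-M'M^{-1}\Xi|^2\ge0
\]
for $\Xi$ with compact support in $\real\setminus\{0\}$. By density, $I_1(\Xi)\ge0$ whenever $\Xi(0)=0$. Adding a multiple of $\Xi_1$ does not change $I_1$. Hence $I_1\ge0$ on the hyperplane $\{\Xi:\Xi(0)\in\real\,\Xi_1(0)\}$, and $I_1$ has index at most one.

Finally, let $\zeta$ be the gradient on $S^{m+1}$ of the linear function $Y\sech x$. Xin's computation \cite{X} shows that for any harmonic map $u$ on $S^{m+1}$, the Jacobi operator multiplies $du(\zeta)$ by $1-m<0$. In our case $du(\zeta)$ is nonzero and belongs to the part under consideration. So $I_1$ has index exactly one. Adding the contributions gives index $k+m+1$ and nullity $m(m+1)/2+2(m+1)$. \myqed

For a general eigenmap the variables in (\ref{I}) need not separate, but they nearly do so wherever $h_k$ is small. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues, with multiplicity, of $\mathcal J=(-\Delta-\omega)\oplus\mathcal J_F$. This is the Jacobi operator of $(F,0):S^m\to S^{n+1}$, and $\lambda_1=-\omega$.

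\begin{thm}\label{slope}
For any eigenmap with $m\ge2$ and $\omega>a^2$, the full nullity of $\tilde h_k$ is bounded independently of $k$, and its full index is $\kappa k+O(1)$, where
\[
\kappa=\sum_{\lambda_i<-a^2}\sqrt{\frac{-\lambda_i-a^2}{\omega-a^2}} .
\]
\end{thm}
\prf Cut the sphere into the neck $|x|\le\Lambda=\alpha_k-T$ and two caps, where $T$ is fixed below and $k$ is large. The full index is at least the Dirichlet index of the neck. The sum of the full index and nullity is at most the total number of nonpositive eigenvalues of the three pieces with free boundary conditions.

Identify a cap with the unit ball of $\real^{m+1}$, using the radius $r=e^{\Lambda-|x|}$. Up to a constant factor, $I$ becomes the Euclidean integral of $|dX|^2-|du|^2|X|^2$ against a weight lying between $1$ and $2^{m-1}$. Since $W\le1$, Lemma \ref{shoot} gives
\[
|du|^2\le2\omega r^{-2}\cos^2h\le Kr^{2j-2}\le K
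\]
in the Euclidean metric. So each cap contributes a bounded number of eigenvalues.

On the neck, put $\epsilon(x)=e^{-a(\alpha_k-|x|)}$ and regard $X$ as the pair $(v,Z)$. Integrate the bracket in (\ref{I}) over $S^m$. By (\ref{neck}), the result differs from $\|X_x\|^2+\langle\mathcal JX,X\rangle$ by at most $K\epsilon\langle(\mathcal J+\omega+1)X,X\rangle$, with $K$ independent of $T$. Hence $I$ lies between the two direct sums, over $i$, of the scalar forms
\[
\int_{-\Lambda}^\Lambda\rho\,\big[\phi'^2+\big(\lambda_i\pm K\epsilon\,(\lambda_i+\omega+1)\big)\phi^2\big]dx .
\]
Fix $T$ so that $K\epsilon\le\frac12$ on the neck. These forms are then positive definite when $\lambda_i>\omega+1$.

Consider one of the finitely many other $i$. By Sturm's theorem, under either boundary condition the numbers of negative and of nonpositive eigenvalues differ by $O(1)$ from the number of zeros of any nonzero solution of the Euler--Lagrange equation. For $y=\sqrt\rho\,\phi$, that equation is
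\[
y''=\big(\lambda_i+a^2+O(\sech^2x+\epsilon)\big)\,y .
\]
The error term decays exponentially in the distance $d$ from $\{-\Lambda,0,\Lambda\}$, uniformly in $k$. If $\lambda_i<-a^2$, an angle as in (\ref{pruf}) shows that there are $2\Lambda\pi^{-1}\sqrt{-\lambda_i-a^2}+O(1)$ zeros. If $\lambda_i\ge-a^2$, the coefficient of $y$ is bounded, and it exceeds $-1/(4d^2)$ outside fixed neighborhoods of those three points. Comparison with $\sqrt d$ then shows that there are $O(1)$ zeros. By Theorem \ref{asym}, $2\Lambda/\pi=k/\nu+O(1)$, and the result follows. \myqed

For the Hopf map $S^3\to S^2$, the negative eigenvalues of $-\Delta-8$ are $-8$ and $-5$, with multiplicities one and four. The operator $\mathcal J_F$ has index four \cite{U}, and the conformal fields account for this with eigenvalue $-1$. Hence $\kappa=1+8/\sqrt7$, and for large $k$ most of the unstable directions of the maps $S^4\to S^3$ break the symmetry.

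The classification used three features of the equation, which may be present in other problems.
\begin{enumerate}
\item Positive solutions on an interval are stable, and are determined by their boundary values.
\item In the variable which makes the restoring force autonomous, the coefficient of friction decreases.
\item The solutions regular at one end form a one-parameter family.
\end{enumerate}
The second feature is (\ref{P}). It fails for joins with $m\ge4$ and $|\mu|$ large, and for some Hopf constructions with a two-dimensional factor. Proposition \ref{bound} and Theorem \ref{exist} still apply in those cases, but we do not know whether the solutions are unique.

\end{document}
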